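# Global Topology from a Single Observable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flow can be embedded in Euclidean space in many inequivalent ways. For three-dimensional flows in a bounding torus of genus $g$ these ways have been classified. The classification concerns arbitrary smooth maps, whereas a reconstruction from a scalar time series is generated by one function. We show that in $R^k$, $k\ge4$, every class of embeddings of a bounding torus without fixed points contains such a reconstruction. The same holds for every flow without fixed points on a compact $n$-manifold when $k\ge\max(4,n+2)$. For these flows four derivative coordinates suffice in a compact region of $R^3$, and five on a closed three-manifold. The number five is optimal.

## I. Introduction

An attractor is usually reconstructed from one measured quantity [1,2]. If $X$ is the vector field, $\varphi_t$ its flow and $h$ the observable, the differential and delay maps into $R^k$ are

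$$\Phi_h=(h,Xh,\dots,X^{k-1}h),\qquad \Phi_{h,\tau}=(h,h\circ\varphi_\tau,\dots,h\circ\varphi_{(k-1)\tau}).$$

Two embeddings are topologically equivalent, or isotopic, if a smooth deformation of $R^k$ carries one to the other. Gilmore, Letellier and Romanazzi [3] described how embeddings of a genus-$g$ attractor can differ. Cross and Gilmore [4] extended the description to every $R^k$.

Which of these classes can a time series produce? A general embedding has $k$ free components, while $\Phi_h$ has one. A list of isotopy classes is therefore only an upper bound on the ways in which reconstructions differ. We show that the bound is attained, and not only for bounding tori.

**Theorem.** *Let $X$ be a smooth vector field without zeros on a compact manifold $M$, possibly with boundary. Let $E:M\to R^k$, $k\ge4$, be a smooth embedding whose direction map*

$$dE(X)/|dE(X)|:M\to S^{k-1}$$

*is null-homotopic. Then there is a smooth function $h$ for which $\Phi_h$ is an embedding isotopic to $E$. So is $\Phi_{h,\tau}$ for all small $\tau>0$.*

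If orbits leave $M$, the delay map is defined by extending $X$ and $h$ slightly beyond the boundary.

The condition on the direction map is automatic when $M$ has the homotopy type of a complex of dimension less than $k-1$. With $n=\dim M$, the Theorem thus covers **every** embedding with $k\ge\max(4,n+2)$. It also covers every embedding with $k=n+1\ge4$ if $M$ is connected and has nonempty boundary. The flow need not be hyperbolic, dissipative or generic, and need not have a cross section.

Section II reviews earlier work. Sections III–V bring the flow to a normal form, and Sec. VI constructs the observable. Section VII completes the proof and gives its consequences, which are summarized in Sec. VIII.

## II. Review of Earlier Results

For genus one, embeddings in $R^3$ differ by parity, global torsion and knot type [5]. For a genus-$g$ bounding torus [6], Ref. [3] finds $3(g-1)$ integer torsions and $g-1$ local reflections, the latter constructed in $R^4$. According to Ref. [4], three kinds of label are needed in $R^3$, one in $R^4$, and none in $R^5$.

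The existence theorems for scalar reconstructions use general position. They take $2n+1$ coordinates on an $n$-manifold [2,7], or more than twice the box dimension of an attractor [8]. Observables have been constructed for particular systems and manifolds [9,10]. The closest precedent for prescribing the isotopy class concerns closed orbits: Vassiliev showed that every knot type has a representative $(h,\dot h,\ddot h)$ [11].

Several of our tools are borrowed. Section III is in the spirit of the compression theorem [12]. Sections IV and V use the ideas of wrinkling [13], convex integration [14] and Moser's path method [15]. The change of frequency in Sec. VI is Little's device of adding loops [16]. We prove the versions that we need.

We use Sard's theorem, transversality, and three further standard facts [17].

- Embeddings of a compact manifold are $C^1$-open, and nearby embeddings are isotopic.
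- A proper local diffeomorphism of $R^k$ is a diffeomorphism.
- Two orientation-preserving embeddings of a closed $m$-ball in a connected oriented $m$-manifold without boundary differ by a compactly supported isotopy (the disk theorem).

In Secs. III–VI, $X$ is a field without zeros near a closed ball $K\subset R^k$, $k\ge4$, and we seek $h$ such that $\Phi_h$ embeds $K$. We may change coordinates near $K$ and alter $X$ away from $K$. We keep the names $X$ and $K$ when we do so. Cutoff functions take values in $[0,1]$. Names of cutoffs and auxiliary constants are reused from one step to the next.

## III. Omitting a Direction

Write points as $(x_1,q)$, call $e_1=\partial_1$ vertical, and split $X=(X^1,X^\perp)$. We first arrange that $X$ never points straight down.

Since $K$ is a ball, $X$ extends to $R^k$ without zeros, constant outside a compact set. Rotate the axes so that $\pm e_1$ are regular values of $X/|X|$, different from its value at infinity. Then $\{X^\perp=0\}$ is a compact curve. Let $C$ be the part where $X^1<0$. Take a bounded neighborhood $W$ of $C$ with $X^1<0$ on $\overline W$, and $L>0$ such that $W+Le_1$ misses $K$.

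Approximate $X^\perp$ near $C$ by a generic piecewise linear map. This gives a continuous $\sigma_0:R^k\to R^{k-1}$, equal to $X^\perp$ off a compact subset of $W$, whose zero set $C'$ in $W$ is a finite union of segments. The set $\Delta=C'+[0,L]e_1$ is a union of vertical strips.

Move $C'$ by a small generic rigid motion, using a diffeomorphism supported in $W$. The strips then miss $\{X^\perp=0\}$, because $2+1<k$. Each strip also has only finitely many points where $X$ is tangent to it. Indeed, its two horizontal unit directions may be taken to be regular values of $X^\perp/|X^\perp|$. Their preimage is a surface, which a generic translate of the strip meets in a finite set.

At a point $a$ of a strip, choose a linear function $\xi$ of $q-q(a)$ with $X\xi>0$ at $a$. Unless $a$ is a tangency point, choose it to vanish on the strip. Let $\beta$ be a cutoff, positive at $a$ and supported where $X\xi>0$, and put

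$$u=-\rho\,\beta\arctan(\xi/\rho^2).$$

As $\rho\to0$ we have $\partial_1u=O(\rho)$ and $Xu\le O(\rho)$ everywhere. On $\{\xi=0,\ \beta>0\}$, $Xu\to-\infty$ locally uniformly.

Add such terms to $x_1$, first for the tangency points. Then add finitely many more, with smaller $\rho$, to cover the remaining compact parts of the strips. The resulting function $f$ has $\partial_1f>0$, and $N=\{Xf<0\}$ contains $\overline W\cup\Delta$. Every zero of $X^\perp$ in $N$ lies in $C$, so the zero set of $\sigma_0$ in $N$ is $C'$.

Let $g$ be the time-$L$ map of $\chi e_1$, where $\chi$ is compactly supported in $N$ and equals 1 on $\Delta$. The map $\sigma=\sigma_0\circ g^{-1}$ equals $X^\perp$ off a compact subset of $N$. Its zero set in $N$ is $C'+Le_1$, which misses $K$. Define a continuous field $V$ by

$$Vf=1,\qquad V^\perp=(X^\perp-\sigma)/Xf\ \text{ on }N,\qquad V^\perp=0\ \text{ elsewhere}.$$

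A point where $V$ is a negative multiple of $X$ lies in $N$ and has $\sigma=0$. There is no such point in $K$.

Smooth $V$, keeping this property, $Vf>0$, and $V=e_1$ off a compact set. Every orbit of $V$ crosses a fixed low horizontal hyperplane exactly once. Hence there are global coordinates in which $V=e_1$. Interpolating linearly between $X$ and $e_1$ just outside $K$ gives the first result.

**Result 1.** *We may assume that $X=e_1$ off a compact set, and that $X^1>0$ wherever $X^\perp=0$.*

## IV. Cutting and Folding

A recurrent flow has no increasing coordinate. We construct a function that increases except for jumps across finitely many cuts, and then absorb all the jumps into one standard fold.

### A. Cuts

Choose $c_0\in(0,1)$ such that $X^\perp\ne0$ on the compact set $N_0=\{X^1\le c_0\}$. At a point $a$ near $N_0$, take affine coordinates $(t_a,s_a,p_a)$ centered at $a$. Their axes are $X(a)$, $e_1$, and an orthonormal basis of the horizontal vectors orthogonal to $X^\perp(a)$. Thus $t_a$ and $p_a$ depend only on $q$.

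Let $\beta$ be a cutoff supported in $(-2,2)$ and equal to 1 on $[-1,1]$. Let $\zeta$ be a compactly supported sawtooth, smooth up to each side of a single downward jump at 0. Off the jump we require $\zeta'\ge0$, with $\zeta'=1$ on $[-2,2]$. For $L\ge1$, small $\rho$ and $c_a\in[0,1]$, set

$$u_a=\rho\,\zeta(t_a/\rho-c_a)\,\beta\big(s_a/(L\rho)\big)\,\beta(|p_a|/\rho).$$

Off the jump, $\partial_1u_a=O(1/L)$ and $Xu_a\ge-O(L\rho)$. On the core $|t_a|,|p_a|\le\rho$, $|s_a|\le L\rho$, we have $Xu_a\ge1-O(L\rho)$.

Take the centers $a$ from a lattice with vertical spacing proportional to $L\rho$ and horizontal spacing proportional to $\rho$, so that the cores cover $N_0$. The number of neighbors of a center at these scales is bounded independently of $L$ and $\rho$. Put

$$f=x_1+(1+\max|X^1|)\sum_a u_a.$$

Choose $L$ large and then $\rho$ small. Off the jumps, $\partial_1f\ge1/2$ and $Xf\ge c_0/2$.

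The jumps lie in the panels $t_a=c_a\rho$, $|p_a|\le3\rho$, $|x_1-a_1|\le4L\rho$. These can be made disjoint by choosing the $c_a$ in succession. On a neighboring panel $t_a$ varies by only $O(L\rho^2)$, so each earlier neighbor excludes an interval of length $O(L\rho)$ for $c_a$.

Thicken the panels slightly to disjoint cylinders on which $Xt_a>0$. Smooth each sawtooth inside its cylinder, and call the smoothed function $s$. We still have $\partial_1s\ge1/2$, so $(s,q)$ are global coordinates. Also $s-x_1=O(\rho)$, uniformly in $L$.

Truncate each cylinder at $|s-a_1|=3L\rho$. We obtain disjoint boxes $Q_j=I_j\times D_j$, with $f=s$ off a compact subset of their interiors. Both $Xf$ and $\partial_sf$ have positive lower bounds.

### B. Alignment

The next three coordinate changes preserve $s$ and are independent of $s$ on each box. They therefore preserve these lower bounds.

**The boxes.** Write $q=(p,t,w')\in R\times R\times R^{k-3}$. We arrange that

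$$D_j=\{|t|\le1,\ (p-3j)^2+|w'|^2\le1\},$$

that $Xt>0$ on $Q_j$, and that the jumps lie in $U_j=Q_j\cap\{t=0\}$.

To do this, make the endpoints of the $I_j$ distinct and let $s$ increase. Just before $I_j$ begins, use an isotopy to carry a neighborhood of $D_j$ to its assigned place by an orientation-preserving affine map. The disk theorem allows this in the connected complement of the other $D_i$ present at that level.

**A transversal plane through the boxes.** Put $w=(t,w')$. Choose $P$ so that $K$ and the boxes lie over the interior of the square $|s|,|p|\le P$. The plane $w=0$ meets the boxes in disjoint rectangles. Outside their interiors $Xs>0$, and the vector $b=Xw/Xs$ has positive first component near their edges.

Let $\chi(s,p)$ vanish near the rectangles and equal 1 outside a small neighborhood of them. Set

$$w_*(s,p)=\epsilon\chi\,\big(-\tfrac R2\sin2\theta,\ R^2\cos\theta,\ 0,\dots,0\big),\qquad\theta=s/\epsilon.$$

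On the graph $w=w_*$, outside the rectangles,

$$X(w-w_*)/Xs=b+\chi\,(R\cos2\theta,\ R^2\sin\theta,\ 0,\dots,0)+O(\epsilon).$$

For large $R$ the leading term does not vanish over the square. This is clear where $\chi=1$. Elsewhere the first component of $b$ is at least some $c>0$. Cancelling it requires $\chi R\ge c$ and $\sin^2\theta>1/2$. The second component then has modulus at least $cR/\sqrt2-\max|b|>0$. So $X(w-w_*)\ne0$ on the graph for small $\epsilon$.

Choose a covector field on the square that is positive on this vector and equals $dt$ near the rectangles. Its completions to a positively oriented basis of covectors form a trivial bundle with connected fiber. It is therefore the first row of an invertible matrix $A(s,p)$ equal to $I$ near the rectangles. Extend $A$ to the plane, and use $A(w-w_*)$ as the new $w$. Now $Xt>0$ on the square in $w=0$ and on all the $U_j$.

**Contraction.** For some $\eta>0$ we have $Xt>0$ on the tube

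$$T=\{t=0,\ |s|,|p|\le P,\ |w'|\le3\eta\}.$$

Within $t=0$, take a cutoff $\chi$ that equals 1 near the $U_j$ and is supported where $Xt>0$. Flow along $-\chi\,w'\cdot\partial_{w'}$ until every $U_j$ lies in $|w'|\le\eta$. Extend this map to $R^k$ independently of $t$. It preserves the set $\{t=0,\ Xt>0\}$, so $Xt>0$ still holds on $T$. Rescale $w'$ to make $\eta=1$.

We finally straighten $X$ near $T$. With $r=(s,p,w')$, put

$$\Lambda(t,r)=(t,r)+\chi(r)\beta(t)\,[\varphi_t(0,r)-(t,r)].$$

Here $\chi=1$ near $T$ and is compactly supported where $Xt>0$. The cutoff $\beta$ equals 1 near 0, and both its support and $\sup|t\beta'|$ are small.

Then $\partial_r\Lambda$ is close to $\partial_r$, and $\partial_t\Lambda$ is close to $(1-\chi\beta)\partial_t+\chi\beta X$. So $\Lambda$ is a diffeomorphism, uniformly close to the identity and fixing $t=0$ pointwise. In the coordinates it defines, $X=\partial_t$ over $T$ for $|t|\le t_0$, with some $t_0>0$. We retain $Xf\ge c$ and $\partial_sf\ge c$ for some $c>0$, and $K\subset\Omega=\{|s|,|p|<P\}$.

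### C. The fold

Let $a=t_0^2/10$ and $\tilde p=a(|w'|^2+p/P-3)$. For large $\kappa$ define

$$y=\kappa(t^2/2+\tilde p),\qquad z=\kappa t,\qquad m=s+\kappa(t^3/6+\tilde p\,t).$$

The set $\Omega\cap\{y\le\kappa a\}$ lies in the straightened region. There $Xm=y$, $Xy=z$, $Xz=\kappa$ and $Xw'=0$. On each $U_j$ we have $\tilde p\le-a$.

Take $0<2\delta\le\min(c,\kappa a)$ and a nonincreasing cutoff $\chi(y)$ falling from 1 to 0 on $[\delta,2\delta]$. Set

$$x=f+\chi(y)(m-f).$$

This function is smooth, since the jumps lie in $y<0$. Also $\partial_sx>0$, and $(y,z,w')$ determine $(p,t,w')$. Hence $(x,y,z,w')$ are coordinates on $\Omega$.

We claim that $t(m-f)\le0$ at every point $(t,r)\in\Omega$ with $\delta\le y\le2\delta$.

- If $r\notin\bigcup U_j$, then $m=f$ at $(0,r)$. Along the segment from there to $(t,r)$ we have $X(m-f)=y-Xf\le0$.
- If $r\in U_j$, then $t^2\ge2a$ and $m-s=t(y+2\kappa\tilde p)/3$, with $y+2\kappa\tilde p\le-\kappa a$. For large $\kappa$ this dominates the bounded function $f-s$.

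It follows that

$$Xx=(1-\chi)Xf+\chi y+\chi'(y)\,z\,(m-f)>0\qquad(y>0).$$

On $y\le\delta$ the field is

$$X_0=y\,\partial_x+z\,\partial_y+\kappa\,\partial_z.$$

Interpolate between $X$ and $X_0$ outside a neighborhood of $K$.

**Result 2.** *We may assume that $X=X_0$ off a compact subset of $\{y>0\}$, and that $Xx>0$ throughout $\{y>0\}$.*

## V. Adjusting the Speed

We next obtain $Xx=y$ exactly, without reparametrizing time. From now on $w=(z,w')\in R^d$, with $d=k-2$.

Write $X=X'/g$, where $X'x=y$ and $g$ is a positive function equal to 1 off a compact subset of $\{y>0\}$. It suffices to treat $\sup|g-1|\le a_0$, for a universal $a_0$, by a diffeomorphism compactly supported in $\{y>0\}$. The general case follows by writing $g=(g^{1/N})^N$ and removing one factor at a time.

Fix a smooth $2\pi$-periodic function $\rho\ge0$ of mean 1, supported where $\cos\phi\ge1/2$. Let $a_0=1/(16\max|\rho'|)$. Choose a cutoff $\chi$, compactly supported in $\{y>0\}$, equal to 1 near the support of $g-1$, and with $|y\partial_y\chi|\le1$. Define

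$$T=y^{-1}\big[1+\alpha\chi\sin\phi+\lambda(g-1)\rho(\phi)\big],\qquad\phi=\theta+z/b.$$

Increase $\alpha$ from 0 to $1/4$ with $\lambda=0$, and then increase $\lambda$ from 0 to 1.

For small $b>0$, $T$ never has a critical point as a function of $(y,w)$. Off the support of the last term, $y^2\partial_yT\le-1/2$. On that support, $y\partial_zT\ge1/(16b)-O(1)>0$.

Integrate $-\dot T\,\nabla T/|\nabla T|^2$ along this path, with the gradient taken in $(y,w)$, and invert the resulting map. We obtain diffeomorphisms $\Psi_{x,\theta}$ of the half-space $y>0$ whose first component is the final $1/T$. They are periodic in $\theta$ and equal the identity off a compact set of $(x,y,w)$.

The $\theta$-mean of the final $T$ is $g/y$. So there is a compactly supported $G(\theta,x,y,w)$, periodic in $\theta$, with $1+\partial_\theta G=yT/g>0$. For small $\epsilon$ define new coordinates by

$$x=\tilde x+\epsilon G(\tilde x/\epsilon,\tilde x,y,w),\qquad(\tilde y,\tilde w)=\Psi_{\tilde x,\tilde x/\epsilon}(y,w).$$

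Applying $X$ to the first equation gives

$$X\tilde x=1/T+O(\epsilon)=\tilde y+O(\epsilon).$$

The error has compact support in $\{y>0\}$. At fixed $\tilde x$ the phase is fixed, so the derivatives of the error in $(\tilde y,\tilde w)$ are also $O(\epsilon)$. Hence $(\tilde x,X\tilde x,\tilde w)$ are again global coordinates.

**Result 3.** *We may assume that $Xx=y$ everywhere and, for a new $\delta>0$, that $X=X_0$ on $\{y<7\delta\}$.*

## VI. Fast Rotation

The remaining coordinates $w$ will be encoded in a small, rapid oscillation added to $x$.

### A. Averaging

We need a circle action $e^{\theta J}$ on $R^d$ that preserves $z$ and commutes with $X_0$.

If $k$ is odd, let $J$ annihilate $\partial_z$ and rotate the coordinate planes of $w'$ with frequencies $1,\dots,(d-1)/2$.

If $k$ is even, first replace $(z,w'_1)$ near $K$ by the Cartesian coordinates of the point with radius $z+C$ and angle $w'_1/C$, where $C$ is large. Let $J$ rotate this plane and the remaining ones with frequencies $1,\dots,d/2$. The field $X_0$ extends invariantly to the region of radius greater than 1, which contains $K$. For $y<7\delta$ we extend $X$ accordingly. We extend $z$ to a smooth invariant function on all of $R^d$.

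Let $\psi(y,z)$ vanish for $y\ge3\delta$, and put $\mu=X_0\psi$. The twist $w\mapsto e^{J\psi/\epsilon}w$ conjugates $X$ to

$$X_\epsilon=X+\epsilon^{-1}\mu\,Jw\cdot\partial_w.$$

For every $\epsilon$ it carries $K$ into the compact set $K^+$ consisting of $K$ and all rotations of $K\cap\{y\le3\delta\}$. It suffices to find an observable for $X_\epsilon$ on $K^+$. Fix $Y>7\delta$ and a closed ball $W$ centered at 0 such that $|y|<Y$ and $w\in\operatorname{int}W$ on $K^+$.

For $r=1$ or $2$ and a function $G(\theta,y,w)$ of period $2\pi$ in $\theta$, take

$$h=x+\epsilon^rG(x/\epsilon,y,w).$$

On functions evaluated at $\theta=x/\epsilon$, the field $X_\epsilon$ acts as $\epsilon^{-1}Z+X$, where

$$Z=y\,\partial_\theta+\mu\,Jw\cdot\partial_w.$$

Regard the derivatives $X_\epsilon^jh$, $0\le j<k$, as functions of independent variables $(\theta,x,y,w)$. Multiply those with $j>r$ by $\epsilon^{j-r}$, and adjoin the angle $\theta+\epsilon^{r-1}G$. As $\epsilon\to0$ this map converges in $C^1$ to

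$$(H,\ x,\ ZH,\dots,Z^{k-1}H),\qquad H=\theta+G\qquad(r=1),\tag{1}$$

$$(\theta,\ x,\ y,\ F,\ ZF,\dots,Z^{k-3}F),\qquad F=Xy+Z^2G\qquad(r=2).\tag{2}$$

Suppose the limit embeds a neighborhood of $S^1\times K^+$. Then so does the map for small $\epsilon$, and we may restrict it to the graph $\theta=x/\epsilon$. There the adjoined angle is $h/\epsilon$ modulo $2\pi$, a function of $h$, so it can be dropped. Thus $\Phi_h$ embeds $K^+$. It remains to make (1) or (2) an embedding.

### B. Changing the frequency

Choose a covector $\ell$ on $R^d$ that is nonzero on each rotation plane, with $\ell(\partial_z)=1$ if $k$ is odd. The eigenvalues of $J$ are distinct, so $\ell,\ell J,\dots,\ell J^{d-1}$ are independent. Define a closed curve of covectors on $R^m$ by

$$c(\theta)=\begin{cases}\ell e^{\theta J}&\text{on }R^m=R^d\quad(k\text{ odd}),\\ dv+\ell e^{\theta J}&\text{on }R^m=\{(v,w)\}=R\times R^d\quad(k\text{ even}).\end{cases}$$

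In the second case $J$ is extended by zero. In both cases $m\ge3$, and $c$ is *nondegenerate*: $c,c',\dots,c^{(m-1)}$ are everywhere independent.

Let $R_\lambda(\theta)$ be a smooth homotopy of loops in $SO(m)$ based at $I$. Since

$$n^{-j}\partial_\theta^j\big[c(n\theta)R_\lambda(\theta)\big]=c^{(j)}(n\theta)R_\lambda(\theta)+O(1/n),$$

the curves $c(n\theta)R_\lambda(\theta)$ are nondegenerate for all integers $n$ beyond some threshold.

Every doubly traversed loop in $SO(m)$ is null-homotopic. Apply this to $e^{2\theta J}$. For odd $k$ apply it also to the rotation $R(\theta)$ through $2\theta$ in a plane containing $\partial_z$. Fix $n_1\ge3$ beyond both thresholds, and let $n_2>n_1$ with $n_2-n_1$ even. Concatenation gives paths of closed nondegenerate curves

$$c(n_1\theta)\leadsto c(n_2\theta),\qquad\text{and for odd }k,\quad c(n_2\theta)\leadsto\hat c(\theta)=c(n_2\theta)R(\theta).\tag{3}$$

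All these curves take the value $c(0)$ at $\theta=0$. The curve $\hat c$ has mean zero, because its frequencies are $\pm2$, $jn_2$ and $jn_2\pm2$ with $j\ne0$.

### C. Choosing the twist

For $0<\delta_1\le\delta/2$, choose a smooth positive function $\nu(y)$ with $0\le\nu'\le1$ and $\nu=y$ for $y\ge\delta_1$. Put

$$\mu_0=n_1(\nu-y),\qquad\psi_0=\frac1\kappa\int_0^z\mu_0\Big(y-\frac{z^2-\zeta^2}{2\kappa}\Big)\,d\zeta.$$

Then $X_0\psi_0=\mu_0$. Take $\psi=\chi(y)\psi_0$, with $\chi$ falling from 1 to 0 in the *layer* $2\delta\le y\le3\delta$. Thus $\mu=\mu_0+\chi'z\psi_0$. Define

$$\omega=\nu(y)+\chi'z\psi_0/n_2.$$

We have $Z\omega=0$. Moreover, $Z$ acts as $\omega\partial_\theta$:

- on functions of $(y,z,e^{n_1\theta J}w)$, for $y\le\delta_1$;
- on functions of $(y,z,e^{n_2\theta J}w)$, in the layer;
- on all functions elsewhere, since there $\mu=0$ and $\omega=y$.

On compact sets, the $C^1$ norm of $\psi_0$ is bounded independently of $\delta_1$. So $\omega=y+O(1/n_2)$ in $C^1$ on the layer, and we can **fix $n_2$ before $\delta_1$**. Choose it so large that, for each $y$ in the layer, $\omega>0$ on $W$ and the map

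$$w\mapsto(\omega^j\ell J^jw)_{j=0}^{d-1}\quad(k\text{ odd}),\qquad w\mapsto(\omega^{j+1}\ell J^jw)_{j=1}^{d}\quad(k\text{ even})\tag{4}$$

embeds $W$. This is possible because (4) tends in $C^1$ to a linear isomorphism. Outside the layer $\omega=\nu(y)>0$, and (4) is itself a linear isomorphism.

### D. Odd dimensions

Take $\delta_1=\delta/2$. We first modify the paths (3) so that every curve has mean $dz$. Nondegeneracy is preserved when a curve is multiplied by a positive function of $\theta$, or by a constant invertible matrix.

Let $\rho(\theta)>0$ have mean 1 and be sufficiently concentrated near $\theta=0$. After multiplication by $\rho$, each curve in (3) has a mean $\bar c$ with $\bar c(\partial_z)>0$. At the curves $c(n_i\theta)$ we can interpolate between the weights 1 and $\rho$ and keep this property, since $c(\theta)(\partial_z)=1$.

Now compose each curve with the inverse of $w\mapsto(\bar cw,w')$. This makes its mean $dz$ and leaves the $c(n_i\theta)$ unchanged. The second path ends at $\rho\hat cB$, for an invertible matrix $B$. Since $\hat c$ has mean zero, we can continue it to $(\rho+A)\hat cB$ for any $A>0$.

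We obtain a smooth family $c_y$ of nondegenerate curves of mean $dz$, with

$$c_y=c(n_1\theta)\ \ (y\le\delta_1),\qquad c_y=c(n_2\theta)\ \ (\delta\le y\le4\delta),\qquad c_y=(\rho+A)\hat cB\ \ (y\ge5\delta).$$

Let $\partial_\theta^{-1}$ denote the periodic primitive of mean zero, and set $G=\omega^{-2}\partial_\theta^{-2}(c_yw-z)$. Then

$$F=c_yw+(Xy-z),\qquad Z^jF=\omega^jc_y^{(j)}w\quad(j\ge1).$$

Fix $(\theta,x,y)$ and consider $w\mapsto(F,\dots,Z^{d-1}F)$ on $W$.

For $y<7\delta$ we have $Xy=z$. The map is then a linear isomorphism outside the layer. In the layer it is (4) composed with a rotation.

For $y\ge5\delta$, the map divided by $A$ converges in $C^1$, as $A\to\infty$, to the linear isomorphism $(y^j\hat c^{(j)}Bw)_j$. The convergence is uniform on compact sets of $(\theta,x,y)$. Thus (2) is an embedding for large $A$.

### E. Even dimensions

Let $c_\lambda$ be the first path in (3), with $c_0=c(n_2\,\cdot)$ and $c_1=c(n_1\,\cdot)$. On $S^1\times R^{k-1}$, with coordinates $\vartheta$ and $u=(v,w)$, put

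$$F(\vartheta,u)=c_{\lambda(|u|)}(\vartheta)\,u.$$

Here $\lambda(\varrho)$ rises from 0 to 1 on $[R_1,R_2]$. For any $R_1$, we can make $\sup|\varrho\lambda'|$ as small as we wish by increasing $R_2$.

The map $u\mapsto(F,\partial_\vartheta F,\dots,\partial_\vartheta^{k-2}F)$ is then a proper local diffeomorphism, and so a diffeomorphism. Consider the auxiliary flow $\dot\vartheta=e^F$, $\dot u=0$. The time derivatives of $\vartheta$ are related to $F,\partial_\vartheta F,\dots$ by an invertible triangular transformation. Therefore

$$(\vartheta,\dot\vartheta,\dots,\vartheta^{(k-1)})\tag{5}$$

embeds $S^1\times R^{k-1}$.

Let $T(u)$ be the $\vartheta$-mean of $e^{-F}$. We claim that $\partial_vT<0$ on the half-axis $w=0$, $v\le R_1$. Outside $-R_2\le v\le-R_1$ we have $T=e^{-v}$. Inside, put $v=-\varrho$ and $b=c_\lambda(\vartheta)(\partial_v)$. With brackets denoting means,

$$\frac{dT}{d\varrho}=\big\langle(b+\varrho\lambda'\partial_\lambda b)\,e^{\varrho b}\big\rangle\ge\big\langle(b-\tfrac14)\,e^{\varrho b}\big\rangle.$$

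Since $b=1$ at $\vartheta=0$, we have $b\ge1/2$ on an interval independent of $\lambda$. The last mean is thus at least $C_1e^{\varrho/2}-C_2e^{\varrho/4}$, with $C_1>0$. This proves the claim for large $R_1$.

Require also $e^{-R_1}<\delta/2$ and $e^{R_1}>Y$, and take $\delta_1=e^{-R_2}/2$. Near the half-axis use the coordinates

$$\theta=\vartheta+\partial_\vartheta^{-1}(e^{-F}/T-1),\qquad y=1/T,\qquad w.$$

In them the auxiliary flow is $y\partial_\theta$. It agrees with $Z$ on the *shell* $e^{-R_2}\le y\le e^{-R_1}$. Expand

$$\vartheta=H_0(\theta,y)+H_1(\theta,y)w+O(|w|^2).$$

Outside the shell, direct substitution gives

$$H_0=\theta,\qquad H_1=n^{-1}\ell J^{-1}e^{n\theta J},$$

with $n=n_1$ below the shell and $n=n_2$ above it. These formulas extend to $y\le0$. We take $H=H_0+\eta H_1w$ and write

$$(H,ZH,\dots,Z^{k-1}H)=P_0(\theta,y)+\eta P_1(\theta,y,w).\tag{6}$$

The map $P_0$ embeds $S^1\times[-Y,Y]$. For $y>0$ it is the restriction of (5) to $w=0$ and has positive second component. For $y\le\delta_1$ it is $(\theta,y,0,\dots,0)$.

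Let $P_1^\perp$ be the component of $P_1$ normal to this cylinder. For each $(\theta,y)$ it embeds $W$. On the shell it is a linear isomorphism, since (5) has nonzero Jacobian. Elsewhere its components are $n^j\omega^{j+1}\ell J^je^{n\theta J}w$, $1\le j\le d$, and (4) applies.

Express (6) in a tubular neighborhood of the cylinder, and divide the normal coordinate by $\eta$. As $\eta\to0$ it converges in $C^1$ to the embedding $(\theta,y,P_1^\perp)$. So (6), and with it (1), is an embedding for small $\eta$.

Both parities are now covered.

**Result 4.** *For $k\ge4$, every smooth vector field without zeros on a closed $k$-ball has an observable $h$ for which $\Phi_h$ embeds the ball in $R^k$. Equivalently, the field is smoothly conjugate, with time preserved, to a single equation $h^{(k)}=f(h,\dot h,\dots,h^{(k-1)})$.*

## VII. Scalar Representations

We first control the orientation. Place $K$ and a disjoint mirror image $\iota(K)$ in a larger ball. Give the image the reflected field, and extend the two fields without zeros. Apply Result 4 to the larger ball. Exactly one of $\Phi_h|_K$ and $\Phi_{h\circ\iota}|_K=\Phi_h\circ\iota|_K$ preserves orientation. By the disk theorem it is isotopic to the inclusion of $K$.

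Now let $M$, $X$ and $E$ be as in the Theorem. Since the direction map is null-homotopic, $dE(X)$ extends to a smooth field without zeros on a ball $K\supset E(M)$. Choose $h$ on $K$ with $\Phi_h$ isotopic to the inclusion. The extended field is tangent to $E(M)$, so

$$\Phi_{h\circ E}=\Phi_h\circ E.$$

This is an embedding isotopic to $E$.

The successive forward difference quotients of an observable converge in $C^1$ to its derivatives as $\tau\to0$. They are obtained from the delay coordinates by a triangular matrix with positive diagonal. The delay map is therefore an embedding in the same class for small $\tau$. This proves the Theorem. ∎

The observables that produce a given class of differential embeddings form a $C^k$-open set. If $M$ lies in a Euclidean space, they include polynomials in its coordinates.

**Bounding tori.** A solid bounding torus retracts to a graph. If it contains no fixed point, every class of its embeddings in $R^k$, $k\ge4$, therefore comes from a scalar time series. This includes all the classes of Ref. [4] in these dimensions. In particular it includes every combination of the local reflections of Ref. [3], in the space $R^4$ where they are defined.

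**Other trapping regions.** Uniqueness in $R^5$ does not extend to all trapping regions, even among scalar reconstructions. Let $M=T^2\times[0,1]$ carry any flow without fixed points. The standard torus in $R^3\subset R^5$ has a trivial normal bundle of rank three. Thicken it along a unit normal field $T^2\to S^2$ of degree $j$.

The two boundary tori then have linking number $\pm j$, as one sees by intersecting the displaced torus with the solid torus in $R^3$. By the Theorem, one and the same flow has infinitely many inequivalent scalar reconstructions in $R^5$.

**The least embedding dimension.** Let $n=\dim M\ge2$, and let $e(M)$ be the least dimension of a Euclidean space in which $M$ embeds. Let $e(M,X)$ be the least $k$ for which some $\Phi_h$ is an embedding. For every $X$ without zeros, the Theorem gives

$$e(M)\le e(M,X)\le\max\{e(M),\,n+2\}\le2n.$$

The last inequality uses Whitney's bound $e(M)\le2n$ [18]. Thus $e(M,X)=e(M)$, whatever the dynamics, if $M$ does not embed in $R^{n+1}$.

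Every closed three-manifold embeds in $R^5$ [19], so five coordinates suffice for such flows. Real projective three-space does not embed in $R^4$ [20], so five is optimal. For a compact region of $R^3$ the Theorem gives four.

## VIII. Summary

Earlier work listed the ways in which embeddings of a three-dimensional bounding torus can differ. We have shown that in four or more dimensions every class is produced by a single observable, through its derivatives or its short delays. The conclusion holds for flows without fixed points on compact manifolds of any dimension, for all embeddings of codimension at least two in $R^k$, $k\ge4$. In this range, an isotopy invariant takes the same value on all scalar reconstructions only if it does so on all embeddings.

The result has limits. The observables form a nonempty open set but are not claimed to be generic. The proof does not reach $k=3$, or embeddings of codimension at most one whose direction map is not null-homotopic. It also excludes regions containing a fixed point, such as a neighborhood of the Lorenz saddle. Some condition at fixed points is unavoidable: if the linearization has a two-dimensional eigenspace, all the $d(X^jh)$ are proportional on it, and no $\Phi_h$ is an immersion.
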